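# A short proof that k + 1 vertices force a directed cycle of weight divisible by k

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diwan proved that every integer-weighted complete digraph on at least $k+2\Omega(k)$ vertices has a directed cycle of weight divisible by $k$. We give a short, self-contained proof that $k+1$ vertices suffice for every $k\ge2$, which is best possible. The proof is a single induction on the number of vertices, with no case analysis.

## 1. Introduction

A *complete digraph* has an arc $xy$ for every ordered pair of distinct vertices. Paths and cycles are directed and do not repeat vertices. As in [6], cycles of length two are allowed. In a *weighted* digraph, each vertex and arc has an integer weight, and the weight of a cycle is the sum of the weights of its vertices and arcs. Let $f(k)$ be the largest order of a weighted complete digraph with no cycle of weight divisible by $k$.

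### Previous results

- Alon and Krivelevich [1] proved $f(k)=O(k\log k)$, and $f(k)\le 2k-2$ for prime $k$.
- Mészáros and Steiner [2] proved $k\le f(k)<8k$, and $f(k)<(3k-1)/2$ for prime $k$.
- Berendsohn, Boyadzhiyska and Kozma [3], and independently Akrami et al. [4], proved $f(k)\le 2k-2$.
- The main theorem of Diwan [6, Theorem 1] is $f(k)<k+2\Omega(k)$, where $\Omega(k)$ counts the prime factors of $k$ with multiplicity.
- Campbell, Gollin, Hendrey and Steiner [5] proved that $|\Gamma|+1$ vertices suffice for arc labels in any group $\Gamma$ of odd order. In particular, $f(k)=k$ for odd $k$. They announced the same bound for groups of even order, deferring that substantially harder case to a second paper, which I have not seen.

### What is new

We give a new proof of the following statement.

> **Theorem.** Let $k\ge2$. Every weighted complete digraph on at least $k+1$ vertices has a cycle of weight divisible by $k$.

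Since $k+1<k+2\Omega(k)$, this implies Diwan's main theorem for every $k\ge 2$. The bound $k+1$ was proved or announced in [5], so the contribution here is the proof, which treats all $k$ at once and uses no outside results.

The strategy of finding many paths with the same ends and distinct weights comes from the earlier work [1, 2, 5, 6]. The form of our induction hypothesis and the cycle argument in Step 1 are, as I recall, close to ideas in [5], and I claim no novelty for them.

The new idea is to write the weights as complex roots of unity and *add up* the distinct path values. In a smallest counterexample, every such sum is zero. A set with sum zero is determined by all but one of its elements, and this observation replaces all the structural analysis.

## 2. The proof

Suppose each arc $xy$ carries a nonzero complex number $\lambda(xy)$. The *value* $\lambda(P)$ of a path or cycle $P$ is the product of the numbers on its arcs. For $c\in\mathbb C$ and $A\subseteq\mathbb C$, write $cA=\{ca:a\in A\}$.

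> **Lemma.** Let $D$ be a complete digraph on $n\ge2$ vertices whose arcs carry nonzero complex numbers, and suppose no cycle has value $1$. Then for every vertex $s$ there is a vertex $t\ne s$ such that the $s$–$t$ paths take at least $n-1$ distinct values.

**Proof.** We use induction on $n$. The case $n=2$ is trivial, so let $n\ge3$ and put $r=n-2$. For $v\ne s$, let $A_v$ be the set of values of the $s$–$v$ paths, and let $\sigma_v$ be the sum of the elements of $A_v$. Suppose for a contradiction that $|A_v|\le r$ for all $v\neq s$.

**Step 1: $|A_v|=r$ and $\sigma_v=0$ for every $v\ne s$.**

Induction in $D-v$ gives a vertex $u=p(v)\notin\{s,v\}$ such that the $s$–$u$ paths avoiding $v$ take at least $r$ values. These values must make up all of $A_u$, and $|A_u|=r$. Appending the arc $uv$ to these paths gives $\lambda(uv)A_u\subseteq A_v$, and equality holds because $|A_v|\le r$. Hence
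$$|A_v|=r\qquad\text{and}\qquad \sigma_v=\lambda(uv)\,\sigma_u. \tag{1}$$

The sequence $v,\,p(v),\,p(p(v)),\dots$ eventually runs backwards around a cycle $C$. For a vertex $z$ of $C$, applying (1) around $C$ gives $\sigma_z=\lambda(C)\sigma_z$. Since $\lambda(C)\neq1$, we get $\sigma_z=0$. By (1) again, $\sigma_v$ is a multiple of $\sigma_z$, so $\sigma_v=0$.

**Step 2: $\lambda(xy)A_x=A_y$ for every arc $xy$ of $D-s$.**

By Step 1, $A_x$ consists of $r\ge1$ nonzero numbers with sum zero, so $r\ge2$. We may therefore apply induction in $D-x-y$, which has $r$ vertices. This gives $r-1$ paths with distinct values from $s$ to some vertex $z$, all avoiding $x$ and $y$.

Extending these paths by $zx$ and then by $xy$ shows that $\lambda(xy)A_x$ and $A_y$ share $r-1$ elements. Both sets have $r$ elements and sum zero, so their remaining elements are also equal.

**Step 3: the contradiction.**

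Fix $x\ne s$ and $a\in A_x$. Induction in $D-s$, with starting vertex $x$, gives $r$ paths with distinct values from $x$ to some vertex $y\neq x$. Closing them with the arc $yx$ gives cycles through $x$ in $D-s$ with distinct values $c_1,\dots,c_r$, none equal to $1$.

Applying Step 2 around each of these cycles gives $c_iA_x=A_x$. Thus $A_x$ contains the $r+1$ distinct numbers $a,c_1a,\dots,c_ra$, contradicting $|A_x|=r$. ∎

**Proof of the Theorem.** Let $w$ be the weight function, and put
$$\zeta=e^{2\pi i/k},\qquad \lambda(xy)=\zeta^{\,w(x)+w(xy)}.$$
A cycle has value $1$ exactly when its weight is divisible by $k$. Suppose there is no such cycle. The Lemma gives vertices $s\ne t$ such that the $s$–$t$ paths take at least $k$ distinct values. These values are $k$th roots of unity, so every $k$th root of unity occurs. In particular, some $s$–$t$ path has value $\lambda(ts)^{-1}$. Closing it with the arc $ts$ gives a cycle of value $1$, a contradiction. ∎

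## 3. Remarks

**Sharpness.** We recall the standard example for the lower bound (see [2]). On the vertex set $\{1,\dots,k\}$, give the arc $ij$ weight $1$ if $i<j$, and give all other arcs and all vertices weight $0$. Every cycle has at most $k$ arcs, including at least one of weight $1$ and at least one of weight $0$. Its weight therefore lies between $1$ and $k-1$. Together with the Theorem, this gives
$$f(k)=k\qquad\text{for all }k\ge2.$$

**Comparison with earlier proofs.** Diwan's proof needs a structural lemma on near arithmetic progressions in $\mathbb Z_k$, an induction over the divisors of $k$, and a long case analysis of digraphs with weights in $\{0,a,-a\}$. The proof in [5] uses stabiliser subgroups and an induction on the group. It also assumes odd order, so by itself it does not give Diwan's theorem for even $k$. The proof above needs none of these tools and no parity assumption. Indeed, $k$ does not appear in the Lemma. My account of work other than [6] is from memory, as I could not search the literature.

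**Scope.** Like Diwan's main theorem, our theorem concerns directed graphs and weights modulo $k$. We do not treat the non-cyclic groups of [5] or the separate results on undirected graphs in [6].
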